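\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{^{\top}}
\newcommand{\lo}{\mathrm{low}}
\newcommand{\up}{\mathrm{up}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\nneg}{neg}

\begin{document}
\title{Information Design for Adaptive Organizations\\ without Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
This paper solves the public information design problem of a large organization whose independent local states have an arbitrary distribution with finite variance. The solution is asymptotically exact as individual coordination links become weak, uniformly in the size and shape of the network, and it holds for general quadratic objectives. The optimal value is given by an explicit eigenvalue formula in which the distribution enters through one function of one variable. It is approached by publishing the percentile ranks of local states after adding common noise with a rank-dependent amplitude. When the principal wants to disclose little, every distribution yields the same value as the normal. When she wants to disclose almost everything, the distribution is decisive. With exponential or uniform states, the signal that is optimal under normality then gains nothing over full revelation in the limit, whereas the optimal signal can retain most of the normal gain. With discrete states, no signal gains anything.
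\end{abstract}

\section{Introduction}

Headquarters often know more about local conditions than the units that must respond to them. They hold records of sales, delivery times and inspection results for hundreds of units. Publishing these records helps each unit adapt, but it can also pull the units apart. A principal who cares about coordination may therefore want to release the details while keeping certain aggregates, such as the gap between two departments, out of view.

Tamura (2025) solves this problem for normally distributed local states. The principal's payoff is a quadratic form in the agents' expectations, and its matrix is built from two graph Laplacians. She publishes the state's components along the eigenvectors with nonnegative eigenvalues and withholds the others. Normality is essential to this rule, because it makes the withheld components independent of the published ones. Sales are skewed, delivery times are bounded below, and inspection results are discrete. With such data, agents can estimate a withheld statistic from the published ones, sometimes almost perfectly.

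In this paper, I ask what the principal can achieve, and how, when the distribution is arbitrary. I study organizations in which each bilateral link is weak, although an agent's total coordination motive and the collective effects of the network can be strong. Every public signal is allowed. The only restrictions on the states are independence, a common distribution and finite variance.

The main result, Theorem~\ref{thm:main}, is an asymptotically exact formula for the optimal value. The distribution enters only through a scalar \emph{masking function}, which measures how well a common shift of many states can be disguised. Behind the formula is an equivalence. The problem behaves like a normal persuasion problem in a larger space, where each disclosed local state is replaced by several nonlinear features of it, each with its own cost of concealment. The corresponding signal publishes percentile ranks that have been perturbed by common shocks.

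The formula separates two situations. If the principal would keep every individual state almost hidden, the normal value is attainable under every distribution. If she would disclose every individual state almost completely, concealing an aggregate has an extra cost. In one two-department example, the limiting gain over full revelation is $0.500$ for normal states, $0.474$ for uniform states, $0.395$ for exponential states and $0$ for discrete states. In the last three cases the eigenvector rule gains $0$.

The result is a limit theorem. It does not cover networks with strong individual links, or the transition range in which the principal is nearly indifferent about disclosing most individual states. Section~\ref{sec:ext} discusses these limits.

\paragraph{Related literature}
The tradeoff between adaptation and coordination is studied by Dessein and Santos (2006) and Alonso, Dessein and Matouschek (2008). I use the network formulation of Tamura (2025), in which the principal commits to a signal as in Kamenica and Gentzkow (2011). Miyashita and Ui (2023) treat private signals with normal states.

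The closest work concerns quadratic persuasion. Rayo and Segal (2010) study a two-dimensional problem. Tamura (2018) derives a semidefinite upper bound for every prior and shows that normal priors attain it. For general priors, Malamud and Schrimpf (2021), Kramkov and S\^irbu (2022), and Dworczak and Kolotilin (2024) give duality results and geometric optimality conditions, and Sayin and Ba\c{s}ar (2022) give a conic formulation. The explicit high-dimensional solutions in this literature rely on elliptical symmetry or on linear conditional expectations. Independent states are jointly elliptical only if they are normal. To my knowledge, the value for general independent states has not previously been determined, even asymptotically. Strack and Yang (2024) and Lin, Wang, Sekar and Fanti (2023) study signals that conceal a given statistic, under different objectives.

Several ideas come from statistics and probability. That residuals are informative about a sample mean unless the sample is normal goes back to Kagan, Linnik and Rao (1965), and Proposition~\ref{prop:spectral} adapts the classical one-step location estimator. The signal is motivated by Le Cam's local asymptotic normality (see van der Vaart, 1998). The cost of moving a distribution slightly is the linearized Wasserstein distance of Otto and Villani (2000). The near linearity of conditional expectations behind Proposition~\ref{prop:opaque} has precedents in Hall and Li (1993) and Lee, Deb and Mukherjee (2025). The contribution here is the value formula, with matching bounds over all signals that remain valid when the number of concealed statistics grows with the organization.

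\section{Model}

There are a principal and $n$ agents. Agent $i$ has local state $x_i$, chooses $a_i\in\R$, and receives
\[
-(a_i-x_i)^2-\beta\sum_j g_{ij}(a_i-a_j)^2 .
\]
The principal receives
\[
-\sum_i(a_i-x_i)^2-\beta\sum_{i,j}\tilde g_{ij}(a_i-a_j)^2 .
\]
Here $\beta>0$ is the strength of a link. The \emph{incentive graph} $G=[g_{ij}]$ and the \emph{synergy graph} $\widetilde G=[\tilde g_{ij}]$ are symmetric, with entries in $[0,1]$ and zero diagonals. Their Laplacians are $L$ and $\widetilde L$, so the degrees of agent $i$ are $L_{ii}$ and $\widetilde L_{ii}$.

The local states are independent draws from a distribution $\mu$ with finite, positive variance. I normalize the mean to $0$ and the variance to $1$. The gains below do not depend on the mean and are proportional to the variance.

The principal commits to a \emph{public signal}, which is any random element $m$ jointly distributed with $x=(x_1,\dots,x_n)\T$. Agents observe only $m$. Write $\hat x=\E[x|m]$ for their expectation and $e=x-\hat x$ for their error.

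\section{Preliminaries}

For a symmetric matrix $M$, let $M=M_+-M_-$ be its decomposition into positive and negative parts, and let $\nneg(M)$ be its number of negative eigenvalues. The symbols $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_q$ denote the Euclidean, operator, Frobenius and $L^q$ norms. Primes denote derivatives.

\subsection{Equilibrium and the normal benchmark}

The agents' first-order conditions give $a=B\hat x$, where $B=(I+\beta L)^{-1}$. As in Tamura (2025), substitution shows that the principal's expected payoff is $-n+\E[\hat x\T V\hat x]$, where
\begin{equation}\label{eq:V}
V=B\bigl(I-2\beta(\widetilde L-L)\bigr)B .
\end{equation}
The \emph{gain} of a signal over full revelation is therefore $-\E[e\T Ve]$. The object of study is
\[
\G(V)=\sup_m\ -\E[e\T Ve].
\]
From now on $V$ may be any symmetric matrix.

Since $0\preceq\var(e)\preceq I$, every prior satisfies $\G(V)\le\tr V_-$. The \emph{spectral signal} publishes the projection of $x$ on the eigenvectors of $V$ with nonnegative eigenvalues. If $\mu$ is normal, it attains this bound (Tamura, 2018).

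\subsection{The masking function}

Let $\cS$ be the set of $C^2$ functions on $\R$ with bounded first and second derivatives. The \emph{masking function} of $\mu$ is
\begin{equation}\label{eq:h}
h(s)=\inf_{f\in\cS}\ \bigl\{\E f'(x_1)^2+s\,\E(x_1-f(x_1))^2\bigr\},\qquad s>0 .
\end{equation}
Its meaning is clearer in a dual form. Let $Q$ be the quantile function of $\mu$, and write $x_i=Q(u_i)$, where the \emph{ranks} $u_i$ are independent and uniform on $(0,1)$. Ties are broken at random if $\mu$ has atoms. Let $O$ be the largest open subset of $(0,1)$ on which $Q$ is locally absolutely continuous with a locally square-integrable derivative. This set may be empty.

\begin{lemma}\label{lem:h}
\begin{enumerate}
\item[(i)] The function $h$ is concave and nondecreasing, and $0\le h(s)\le s/(1+s)$. For each $s$, the upper bound is attained if and only if $\mu$ is normal.
\item[(ii)] For every $s>0$,
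\begin{equation}\label{eq:dual}
1-h(s)=\inf_{\gamma\in C_c^\infty(O)}\ \Bigl\{\int_0^1(1-\gamma Q')^2\,du+\frac1s\int_0^1(\gamma')^2\,du\Bigr\}.
\end{equation}
\item[(iii)] If $\mu$ is exponential, then $h(s)=\rho/(1+\rho)$, where $\rho>0$ solves $\rho(1+\rho)=s$. If $\mu$ is uniform, then $h(s)=1-\tanh(\sqrt{3s})/\sqrt{3s}$. If $\mu$ is discrete, or otherwise singular with respect to Lebesgue measure, then $h=0$.
\end{enumerate}
\end{lemma}

All proofs are in the Appendix. To read \eqref{eq:dual}, suppose that each rank $u$ is reported as $u+\theta\gamma(u)$ for a small common shock $\theta$. The reported state moves by about $\theta\gamma Q'$. The first integral measures how far this movement is from a uniform shift. The second is the Fisher information that one report carries about $\theta$. Thus $h$ is large when an almost uniform shift is hard to detect.

\subsection{Weak links}

Write $V=\diag(d_1,\dots,d_n)+K$, where $K$ has zero diagonal, and set
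\[
k_i^2=\sum_jK_{ij}^2,\qquad \kappa=\sum_ik_i^2 .
\]
The number $d_i$ is the value of disclosing $x_i$ alone. Let $N_+=\{i:d_i>0\}$ and $N_-=\{i:d_i<0\}$. I say that $V$ has \emph{$(\Lambda,\delta)$-weak links} if
\[
\Lambda^{-1}\le|d_i|\le\Lambda\quad\text{and}\quad k_i^2\le\delta\qquad\text{for all }i .
\]
This condition does not make $\|K\|$ small, so the network can change the signs of eigenvalues.

Disclosing exactly the states in $N_+$ gains $\sum_{i\in N_-}|d_i|$ under any distribution. By Lemma~\ref{lem:stab} in the Appendix, any other signal adds at most $\Lambda\kappa$. Hence $\kappa$ is the scale on which the design problem is nontrivial, and a solution must have an error that is small relative to $\kappa$.

\section{General results}

\subsection{The optimal value}

For $t>0$, let $V[t]$ be the matrix obtained from $V$ by replacing its diagonal with
\[
V[t]_{ii}=\begin{cases} d_i/h(d_i/t)& \text{if } i\in N_+,\\ d_i+t&\text{if } i\in N_-.\end{cases}
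\]
If $h(d_i/t)=0$, row and column $i$ are deleted. Define
\begin{equation}\label{eq:Gamma}
\Gamma_h(V)=\int_0^\infty\nneg(V[t])\,dt .
\end{equation}
This quantity is nondecreasing in the function $h$. For normal states, $V[t]=V+tI$ and $\Gamma_h(V)=\tr V_-$.

\begin{theorem}\label{thm:main}
Let $\mu$ be any distribution with mean $0$ and variance $1$. For all $\Lambda\ge1$ and $\varepsilon>0$ there is $\delta>0$ such that, for every $n$ and every symmetric $n\times n$ matrix $V$ with $(\Lambda,\delta)$-weak links,
\[
\bigl|\G(V)-\Gamma_h(V)\bigr|\le\varepsilon\kappa .
\]
Moreover, a perturbed-rank signal of the form \eqref{eq:signal} below gains at least $\Gamma_h(V)-\varepsilon\kappa$.
\end{theorem}

The theorem reduces an optimization over all signals on $\R^n$ to the one-dimensional problem \eqref{eq:h} and a count of eigenvalues. In terms of the organization's primitives, it reads as follows.

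\begin{corollary}\label{cor:org}
For all $\mu$, $\Lambda\geq 1$ and $\varepsilon>0$ there is $\beta_0>0$ with the following property. If $\beta\le\beta_0$, and every agent satisfies
\[
\beta\max\{L_{ii},\widetilde L_{ii}\}\le\Lambda\qquad\text{and}\qquad\bigl|1-2\beta(\widetilde L_{ii}-L_{ii})\bigr|\ge\Lambda^{-1},
\]
then the matrix \eqref{eq:V} satisfies $|\G(V)-\Gamma_h(V)|\le\varepsilon\beta n$.
\end{corollary}

Only degrees are restricted, and the two graphs need not be related in any other way. If the synergy graph is complete, then $\beta n$ is bounded. In that case the error for the entire organization tends to zero.

\subsection{The form of the optimal signal}\label{sec:form}

Formula \eqref{eq:Gamma} is the value of a normal problem in a larger space. Define a \emph{lift} to be a finite list of pairs $(c_a,\lambda_a)$, $a=1,\dots,p$, with $c_a\in\R$ and $\lambda_a>0$. Give each agent in $N_+$ a block of $p$ coordinates and put $c^i=c=(c_1,\dots,c_p)\T$. Give each agent in $N_-$ one coordinate and put $c^i=1$. The \emph{lifted matrix} $W$ has blocks
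\begin{equation}\label{eq:W}
W_{ij}=K_{ij}\,c^i(c^j)\T\quad(i\ne j),\qquad
W_{ii}=\begin{cases}d_i\diag(1/\lambda_a)&\text{if } i\in N_+,\\ d_i&\text{if } i\in N_-.\end{cases}
\end{equation}

\begin{lemma}\label{lem:lift}
For every lift, $\tr W_-=\Gamma_{\tilde h}(V)$, where $\tilde h(s)=\sum_ac_a^2/(\lambda_a^{-1}+s^{-1})$.
\end{lemma}

I call $\tilde h$ the masking function of the lift. Coordinate $a$ stands for a nonlinear feature of a local state. The feature has correlation $c_a$ with the state, and concealing one aggregate of it costs $d_i/\lambda_a$. For normal states the single feature $x_i$ suffices, with $c_1=\lambda_1=1$.

The proof chooses lifts for which $\tilde h$ is close to $h$. The negative eigenspace of $W$ then tells the principal which aggregates of features to conceal. She conceals them by publishing
\begin{equation}\label{eq:signal}
m_i=u_i+\tau(\theta_i)\T\gamma(u_i)\quad(i\in N_+),\qquad \theta=Tw .
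\end{equation}
The components of $\gamma=(\gamma_1,\dots,\gamma_p)\T$ span approximate solutions of \eqref{eq:dual}. The vector $w$ consists of truncated states of the agents in $N_-$ and independent random signs. The matrix $T$ is computed from the negative eigenspace of $W$, and $\tau$ is a cutoff that equals the identity near zero. She may also publish reports of the same form on artificial ranks, which act as noisy announcements of linear statistics of $w$.

\subsection{When the distribution is irrelevant}

The masking function affects only the agents in $N_+$. This is most visible for discrete states, for which \eqref{eq:Gamma} simplifies immediately.

\begin{corollary}\label{cor:discrete}
If $\mu$ is singular, then $\Gamma_h(V)=\tr(V^\circ)_-$, where $V^\circ$ is the principal submatrix of $V$ on $N_-$.
\end{corollary}

With discrete states and weak links, the principal should thus disclose the states in $N_+$ completely. On $N_-$ she obtains the normal value. The second conclusion holds more generally, and it does not require weak links.

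\begin{proposition}\label{prop:opaque}
For all $\mu$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $V$ be any symmetric matrix with $r$ positive eigenvalues, and let $\Pi$ be the projection on the corresponding eigenvectors. If $\Pi_{ii}\le\delta$ for all $i$, then
\[
\tr V_--\varepsilon r\|V\|\le\G(V)\le\tr V_- .
\]
\end{proposition}

When $V$ is nonsingular, $\Pi_{ii}$ is the informativeness of the spectral signal about $x_i$ in the normal model. So the normal value is robust on any network for which that signal says little about each individual state.

\section{Optimal signal for symmetric organizations}

This section considers the opposite case, in which each individual state is worth disclosing. Let $\omega_j$ be the eigenvalues of $V$ and $q_j$ the corresponding orthonormal eigenvectors.

\subsection{Characterization}

Suppose that all $d_i$ equal some $d>0$. The diagonal is constant whenever the common symmetries of the two graphs can move any agent to any other.

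\begin{proposition}\label{prop:sym}
If $d_i=d>0$ for all $i$, then $\Gamma_h(V)=\sum_{j:\omega_j<0}t_j$, where
\[
t_j=\sup\Bigl\{t>0:\ h(d/t)>\frac{d}{d+|\omega_j|}\Bigr\},\qquad \sup\emptyset=0 .
\]
For normal states $t_j=|\omega_j|$. For every other distribution $t_j<|\omega_j|$.
\end{proposition}

The network therefore determines the directions of concealment, and the distribution determines how they are concealed and at what cost. Apart from the cutoff, the signal \eqref{eq:signal} becomes
\begin{equation}\label{eq:symsignal}
m_i=u_i+\sum_{j:\omega_j<0}Z_j\,q_j(i)\,\gamma^{(j)}(u_i).
\end{equation}
The $Z_j$ are independent, approximately normal shocks with a large fixed variance. The function $\gamma^{(j)}$ is proportional to the solution of \eqref{eq:dual} at $s=d/t_j$, with both computed in the approximating lift, and it is zero if that $t_j$ is zero.

To compare this with the spectral signal, define the Fisher information $J\in[1,\infty]$ of $\mu$ by its variational formula,
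\[
1/J=\inf\{\var f(x_1): f\in\cS,\ \E f'(x_1)=1\}.
\]

\begin{proposition}\label{prop:spectral}
For all $\mu$, $\Lambda\ge1$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $V$ has $(\Lambda,\delta)$-weak links, $\|V\|\le\Lambda$, and all $d_i$ are positive, then the spectral signal gains at most $J^{-1}\tr V_-+\varepsilon\kappa$. For exponential and uniform states, $J=\infty$.
\end{proposition}

\subsection{Examples}

\subsubsection{Exponential states}

Lemma~\ref{lem:h} and Proposition~\ref{prop:sym} give $\rho=d/|\omega_j|$ and the closed form
\[
\Gamma_h(V)=\sum_{j:\omega_j<0}\frac{\omega_j^2}{d+|\omega_j|}.
\]
The proof of Lemma~\ref{lem:h} also identifies the best amplitude of the noise. Shock $j$ should move a state at distance $y$ from the bottom of the support in proportion to $1-e^{-yd/|\omega_j|}$. Low states are left almost untouched, because agents could read a uniform shift off the smallest reports.

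\subsubsection{Two departments}

Let the incentive graph consist of two disjoint cliques of size $n/2$, let the synergy graph be complete, and let $\beta=b/n$ with $1/2<b<1$. The eigenvalue of $V$ is $1$ on the overall average, $1-2b<0$ on the contrast between the departments, and $(1-b)/(1+b/2)^2>0$ on contrasts within them. The common diagonal entry $d$ converges to this last number, and $K_{ij}=O(1/n)$. For $b=3/4$, so that $d\to16/121$, the gains have the following limits as $n\to\infty$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
&normal&uniform&exponential&discrete\\
\midrule
optimal signal&$0.500$&$0.474$&$0.395$&$0$\\
spectral signal&$0.500$&$0$&$0$&$0$\\
\bottomrule
\end{tabular}
\end{center}
The four organizations have the same network and the same first two moments of the state.

\section{Extensions}\label{sec:ext}

\subsection{Exceptional agents}

Neither the smallness of the links nor the lower bound on $|d_i|$ can be dropped from Theorem~\ref{thm:main}. Let $n=2$, $d_1=d_2=1$ and $K_{12}=2$. Publishing $x_1+x_2$ gains $1$ under every distribution, but $\Gamma_h(V)=0$ for discrete states. Multiplying this matrix by a small number makes the links weak, yet the discrepancy becomes large relative to $\kappa$.

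The conditions may nevertheless fail for agents who account for little of the interaction. For a symmetric matrix $A$ with zero diagonal, let
\begin{equation}\label{eq:star}
\|A\|_*^2=\sum_{i\ne j}\frac{2A_{ij}^2}{|d_i|+|d_j|}.
\end{equation}
For a set $S$ of agents, let $K^S$ keep the entries of $K$ whose row or column is in $S$, with zeros elsewhere.

\begin{proposition}\label{prop:exc}
Let $\Lambda,\varepsilon,\delta$ be as in Theorem~\ref{thm:main}. Suppose that all $d_i$ are nonzero and that the principal submatrix of $V$ outside $S$ has $(\Lambda,\delta)$-weak links. Then
\[
|\G(V)-\Gamma_h(V)|\le\varepsilon\kappa+3\|K\|_*\|K^S\|_* .
\]
\end{proposition}

For example, suppose that $|K_{ij}|\le C/n$, that $|d_i|\le C$, and that for every $\eta>0$ at most $C\eta n$ agents have $|d_i|\le\eta$. Take $S$ to be the set of those agents. Since $|d_i|+|d_j|\ge2\sqrt{|d_id_j|}$, we get $\|K\|_*^2=O(1)$ and $\|K^S\|_*^2=O(\sqrt\eta)$. Hence $\G(V)-\Gamma_h(V)\to0$ as $n\to\infty$, even though the $d_i$ may accumulate at zero.

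\subsection{Heterogeneous distributions}

Suppose that the states are independent and that each has one of finitely many standardized distributions. Theorem~\ref{thm:main} then holds with agent $i$'s own masking function in $V[t]_{ii}$. The proof is the same, with one pair of lifts for each distribution. Unequal variances are absorbed by rescaling the rows and columns of $V$.

\section{Conclusion}

With weak links, quadratic persuasion about independent states is asymptotically a normal problem in a space of nonlinear features. The normal model gives the right value for opaque organizations. For transparent ones it overstates what can be concealed, and its signal may conceal nothing. There the principal should add common noise to the individual reports, with an amplitude fitted to the distribution of the states. The value under strong links, under general dependence, and in the transition range where most $d_i$ are close to zero remains open.

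\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alonso, R., W. Dessein and N. Matouschek (2008). When does coordination require centralization? \emph{American Economic Review} 98, 145--179.

Dessein, W. and T. Santos (2006). Adaptive organizations. \emph{Journal of Political Economy} 114, 956--995.

Dworczak, P. and A. Kolotilin (2024). The persuasion duality. \emph{Theoretical Economics} 19. arXiv:1910.11392.

Hall, P. and K.-C. Li (1993). On almost linearity of low dimensional projections from high dimensional data. \emph{Annals of Statistics} 21, 867--889.

Halmos, P. R. (1969). Two subspaces. \emph{Transactions of the American Mathematical Society} 144, 381--389.

Kagan, A. M., Yu. V. Linnik and C. R. Rao (1965). On a characterization of the normal law based on a property of the sample average. \emph{Sankhy\=a A} 27, 405--406.

Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.

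Kramkov, D. and M. S\^irbu (2022). Backward martingale transport and Fitzpatrick functions in pseudo-Euclidean spaces. arXiv:2209.04664.

Lee, S., N. Deb and S. Mukherjee (2025). CLT in high-dimensional Bayesian linear regression with low SNR. arXiv:2507.23285.

Lin, Z., S. Wang, V. Sekar and G. Fanti (2023). Summary statistic privacy in data sharing. arXiv:2303.02014.

Malamud, S. and A. Schrimpf (2021). Persuasion by dimension reduction. arXiv:2110.08884.

Miyashita, M. and T. Ui (2023). LQG information design. arXiv:2312.09479.

Otto, F. and C. Villani (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{Journal of Functional Analysis} 173, 361--400.

Rayo, L. and I. Segal (2010). Optimal information disclosure. \emph{Journal of Political Economy} 118, 949--987.

Sayin, M. O. and T. Ba\c{s}ar (2022). Bayesian persuasion with state-dependent quadratic cost measures. \emph{IEEE Transactions on Automatic Control} 67. arXiv:1907.09070.

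Strack, P. and K. H. Yang (2024). Privacy-preserving signals. \emph{Econometrica} 92, 1907--1938.

Tamura, W. (2018). Bayesian persuasion with quadratic preferences. Working paper.

Tamura, W. (2025). Information design for adaptive organizations. arXiv:2501.12669.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\par}

\appendix
\section*{Appendix}

\section{Basic properties of the masking function}

In this section and the next, $x$ denotes a single draw from $\mu$.

\begin{proof}[Proof of Lemma~\ref{lem:h}]
(i) The function $h$ is an infimum of nonnegative, nondecreasing affine functions. The choice $f(x)=sx/(1+s)$ gives the value $s/(1+s)$. This choice is optimal exactly when its first-order condition holds, that is, when $\E\phi'(x)=\E[x\phi(x)]$ for all $\phi\in\cS$. This is Stein's characterization of the standard normal distribution.

(ii) For $\gamma\in C_c^\infty(O)$, put $\psi=-\gamma'(u)$ and $\sigma=\gamma(u)Q'(u)$, where $x=Q(u)$. The claim is that $h(s)$ is the supremum of $2\E\sigma-\E\sigma^2-\E\psi^2/s$. Integration by parts gives
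\begin{equation}\label{eq:ibp}
\E[\psi\,\phi(x)]=\E[\sigma\,\phi'(x)]\qquad(\phi\in\cS).
\end{equation}
Hence every $f\in\cS$ satisfies
\begin{align*}
\E f'^2+s\E(x-f)^2&\ge2\E[\sigma f']-\E\sigma^2+2\E[\psi(x-f)]-\E\psi^2/s\\
&=2\E\sigma-\E\sigma^2-\E\psi^2/s .
\end{align*}

For the reverse inequality, minimize the objective in \eqref{eq:h} over the closure of $\{(f,f'):f\in\cS\}$ in $L^2(\mu)^2$. Let $(f_*,\sigma)$ be the minimizer and put $\psi=s(x-f_*)$. The first-order condition is \eqref{eq:ibp}, and it extends to the closure. Applied to $(1,0)$ and to $(x-f_*,1-\sigma)$, it gives $\E\psi=0$ and $\E\psi^2/s=\E\sigma-\E\sigma^2$. Therefore
\begin{equation}\label{eq:hval}
h(s)=\E\sigma=2\E\sigma-\E\sigma^2-\E\psi^2/s .
\end{equation}
Let $F$ be the distribution function of $\mu$, and let $\gamma(u)=\int_u^1\psi(Q(v))\,dv$. Then $\gamma(0)=\gamma(1)=0$ and $\gamma(F(y))=\E[\psi1_{\{x>y\}}]$. Taking $\phi'\in C_c^\infty(\R)$ in \eqref{eq:ibp} and using Fubini's theorem yields the identity of measures
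\begin{equation}\label{eq:meas}
\gamma(F(y))\,dy=\sigma(y)\,\mu(dy).
\end{equation}
In particular, $\sigma$ vanishes on the singular part of $\mu$, including its atoms.

The image of $dy$ under $F$ is the Stieltjes measure $dQ$ on $(0,1)$. Also, $F(Q(u))=u$ unless $Q(u)$ is an atom. So \eqref{eq:meas} becomes $\gamma\,dQ=\sigma(Q(u))\,du$. It follows that $\{\gamma\ne0\}\subset O$, that $\gamma Q'=\sigma\circ Q$ almost everywhere on this set, and that $\sigma\circ Q=0$ almost everywhere off it.

The function $\gamma_\eta=\operatorname{sgn}(\gamma)(|\gamma|-\eta)_+$ has compact support in $O$ and satisfies $\int(\gamma_\eta')^2\le\E\psi^2$. By dominated convergence, $\gamma_\eta Q'\to\sigma\circ Q$ in $L^2$ as $\eta\to0$. Mollifications of $\gamma_\eta$ converge to it uniformly, and their derivatives converge in $L^2$. Thus functions in $C_c^\infty(O)$ approach the value \eqref{eq:hval}.

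(iii) For singular $\mu$, \eqref{eq:meas} gives $\sigma=0$, so $h=0$. In the other two cases, take a smooth $f$ on the support and extend it to an element of $\cS$. If $\sigma=f'$ and $\psi=s(x-f)$ satisfy \eqref{eq:ibp}, then $f$ is optimal and $h(s)=\E f'$.

For the exponential distribution, let $y=x+1\ge0$ and $f=x-1/s+e^{-\rho y}/\rho$. Then $\sigma=1-e^{-\rho y}$ vanishes at $y=0$, and $\psi=\sigma-\sigma'$. This gives \eqref{eq:ibp}, and $\E\sigma=\rho/(1+\rho)$. For the uniform distribution on $[-\sqrt3,\sqrt3]$, let $f=x-\sinh(\sqrt s\,x)/(\sqrt s\cosh\sqrt{3s})$. Then $\sigma$ vanishes at both endpoints and $\psi=-\sigma'$. This gives \eqref{eq:ibp} and the stated value.
\end{proof}

\section{Derivation of the lifted problems}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
We have $\tr W_-=\int_0^\infty\nneg(W+tI)\,dt$. In the quadratic form of $W+tI$, the block $\xi_i$ of an agent in $N_+$ interacts with other blocks only through $\zeta_i=c\T\xi_i$. Its own term $\sum_a(d_i/\lambda_a+t)\xi_{ia}^2$ is positive definite. Minimizing this term given $\zeta_i$ therefore preserves the number of negative eigenvalues. The minimum is
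\[
\zeta_i^2\Big/\sum_a\frac{c_a^2}{d_i/\lambda_a+t}=\frac{d_i\,\zeta_i^2}{\tilde h(d_i/t)} .
\]
If $c=0$ or $p=0$, then $\zeta_i=0$, which corresponds to deleting $i$.
\end{proof}

The next lemma is used both for $V$ and for its lifts. Let $W=\diag(v)+A$ be symmetric, where $A$ has zero diagonal and every $v_\alpha$ is nonzero. Define $\|\cdot\|_*$ by \eqref{eq:star} with $v$ in place of $d$. Let $P^0$ be the projection on the coordinates with $v_\alpha<0$. For $0\preceq\Sigma\preceq I$, put $\ell_\alpha=|\Sigma_{\alpha\alpha}-P^0_{\alpha\alpha}|$. Then
\begin{equation}\label{eq:split}
-\tr(W\Sigma)=\sum_{v_\alpha<0}|v_\alpha|-\sum_\alpha|v_\alpha|\ell_\alpha-\tr(A\Sigma).
\end{equation}

\begin{lemma}\label{lem:stab}
(a) If $-\tr(W\Sigma)\ge-\tr(WP^0)$, then $\sum_\alpha|v_\alpha|\ell_\alpha\le\|A\|_*^2$.

(b) Fix any set of matrices $0\preceq\Sigma\preceq I$ that contains $P^0$. Replacing $A$ by another symmetric matrix $\tilde A$ with zero diagonal changes the supremum of $-\tr(W\Sigma)$ over this set by at most $\|A-\tilde A\|_*\max\{\|A\|_*,\|\tilde A\|_*\}$.
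\end{lemma}

\begin{proof}
Since $\Sigma^2\preceq\Sigma$, we have $\sum_{\alpha'\ne\alpha}\Sigma_{\alpha\alpha'}^2\le\Sigma_{\alpha\alpha}(1-\Sigma_{\alpha\alpha})\le\ell_\alpha$. By the Cauchy--Schwarz inequality, every symmetric $A_1$ with zero diagonal satisfies
\[
|\tr(A_1\Sigma)|\le\|A_1\|_*\Bigl(\sum_\alpha|v_\alpha|\ell_\alpha\Bigr)^{1/2}.
\]
With $A_1=A$ and \eqref{eq:split}, this proves (a). For (b), each supremum may be restricted to matrices that do at least as well as $P^0$. Apply the inequality to $A_1=A-\tilde A$ and use (a).
\end{proof}

Two kinds of lifts are needed.
\begin{itemize}
\item A \emph{lower lift} comes with functions $\gamma_1,\dots,\gamma_p\in C_c^\infty(O)$. The vectors $\psi=-\gamma'$ and $\sigma=\gamma Q'$ satisfy $\int\psi\psi\T=I$, $\int\sigma\sigma\T=\diag(1/\lambda_a)$ and $c=\int\sigma$. By \eqref{eq:ibp}, also $\int\psi=0$ and $\int Q\psi=c$. The case $p=0$ is allowed.
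\item An \emph{upper lift} comes with functions $f_1,\dots,f_p\in\cS$. The vector $f$ satisfies $\E f=0$, $\E[ff\T]=I$, $\E[f'(f')\T]\preceq\diag(\lambda_a)$, and $x=c\T f(x)$ almost surely.
\end{itemize}
In both cases $|c|\le1$. For a lower lift, Bessel's inequality also gives $\sum_a\lambda_ac_a^2\le1$.

\begin{lemma}\label{lem:two}
There is an absolute constant $C_0$ with the following property. For every $\epsilon\in(0,1)$ there are a lower and an upper lift, depending only on $\mu$ and $\epsilon$, such that whenever all $|d_i|\ge1/\Lambda$,
\[
\tr W^{\lo}_-\le\Gamma_h(V)\qquad\text{and}\qquad
\max\{\Gamma_h(V),\,\tr W^{\up}_-\}\le\tr W^{\lo}_-+C_0\Lambda\sqrt\epsilon\,\kappa .
\]
\end{lemma}

\begin{proof}
Choose a finite grid of $[\epsilon,1/\epsilon]$, including its endpoints, on which consecutive values of $h$ differ by at most $\epsilon/2$. At each grid point choose $\gamma$ and a centered $f$ that are within $\epsilon/4$ of optimal in \eqref{eq:dual} and \eqref{eq:h}.

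On the span of these $\gamma$'s, diagonalize $\int\sigma^2$ relative to the positive definite form $\int(\gamma')^2$. Discard the basis elements with $\sigma=0$. The result is a lower lift. Its masking function $h_\lo(s)$ is the maximum of $2\int\sigma-\int\sigma^2-\int\psi^2/s$ over the span. So $h_\lo\le h$ everywhere, and by monotonicity $h_\lo\ge h-\epsilon$ on $[\epsilon,1/\epsilon]$. With Lemma~\ref{lem:lift}, this proves the first inequality.

On the span of the $f$'s and the identity function, fix a Euclidean norm $|\cdot|$ and a small $\eta>0$. Choose a basis that is orthogonal for both $\E f^2$ and the positive definite form $\E f'^2+\eta|f|^2$. Discard the elements with $\E f^2=0$, scale the others so that $\E f_a^2=1$, and let $\lambda_a$ be the value of the second form at $f_a$. Every $f$ in the span then equals some $\sum_ab_af_a$ almost surely, with $\sum_a\lambda_ab_a^2\le\E f'^2+\eta|f|^2$. Taking $c$ to be the coefficients of the identity function gives an upper lift. Its masking function is
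\[
h_\up(s)=\min_b\Bigl\{\sum_a\lambda_ab_a^2+s|c-b|^2\Bigr\}.
\]
For small $\eta$, we have $h_\up\le h+\epsilon$ on $[\epsilon,1/\epsilon]$ and $h_\up(s)\le\min\{s,2\}$ everywhere.

Now extend the lower lift by the two pairs $(2,\epsilon)$ and $(2\sqrt\epsilon,1/\epsilon)$. The masking function of the extended lift is at least
\[
h_\lo(s)+2\min\{s,\epsilon\}+2\min\{\epsilon s,1\}\ \ge\ \max\{h(s),h_\up(s)\}\qquad(s>0).
\]
Its lifted matrix $W^{\mathrm{ext}}$ therefore satisfies $\tr W^{\mathrm{ext}}_-\ge\max\{\Gamma_h(V),\tr W_-^{\up}\}$.

Let $A$ be the off-diagonal part of $W^{\mathrm{ext}}$. Its entry at $((i,a),(j,b))$ contributes at most $2\Lambda K_{ij}^2c_a^2c_b^2\min\{\lambda_a,\lambda_b\}$ to $\|A\|_*^2$, where $c=\lambda=1$ for agents in $N_-$. Both $\sum c_a^2$ and $\sum\lambda_ac_a^2$ are at most $9$, so $\|A\|_*^2=O(\Lambda\kappa)$. The first added pair has $\lambda c^2=4\epsilon$ and the second has $c^2=4\epsilon$. Hence the entries that involve an added coordinate contribute $O(\epsilon\Lambda\kappa)$. Setting them to zero leaves the direct sum of $W^\lo$ and a positive diagonal matrix. Lemma~\ref{lem:stab}(b), applied to the set of all $0\preceq\Sigma\preceq I$, completes the proof.
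\end{proof}

\section{Proofs}

Throughout, $C$ denotes a constant that depends only on $\mu$, $\Lambda$ and objects declared fixed. The notation $o(\cdot)$ refers to $\delta\to0$, uniformly in $n$ and in the matrix. The block row of agent $i$ in a matrix $M$ is $M_i$. Note that $\sum_ik_i^4\le\delta\kappa$.

\subsection{Elementary estimates}

Let $W$ be the lifted matrix of a lower or upper lift, with diagonal entries $v_\alpha$. Let $\bm e_\alpha$ be a coordinate vector of agent $i$. Then $|(W-v_\alpha I)\bm e_\alpha|\le k_i$. By the spectral theorem, any function $\phi$ satisfies
\begin{equation}\label{eq:row}
\bigl|(\phi(W)-\phi(v_\alpha)I)\bm e_\alpha\bigr|\le k_i\sup_{y\ne v_\alpha}\frac{|\phi(y)-\phi(v_\alpha)|}{|y-v_\alpha|}.
\end{equation}
The same holds for $V$ itself.

\begin{lemma}\label{lem:elem}
Let the $X_j$ be independent centered vectors with identity covariance, whose laws belong to a fixed finite set.

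(a) For every $\eta>0$ there is $C_\eta$ with the following property. Let $S$ be a sum $\sum_jb_j\T X_j$, or such a sum minus a conditional expectation of it. Then $S=S^{(1)}+S^{(2)}$ with $\|S^{(1)}\|_4\le C_\eta|b|$ and $\|S^{(2)}\|_2\le\eta|b|$.

(b) Let the $A_j$ be centered random matrices, bounded by a fixed constant, such that the pairs $(X_j,A_j)$ are independent. For any block matrix $M$, the vector $H=\sum_iM_i\T A_iM_iX$ satisfies $\E|H-\E H|^2\le C\sum_i\|M_i\|_F^4$.
\end{lemma}

\begin{proof}
(a) Split each $X_j$ into a bounded centered part and a centered part with small variance. Expand the fourth moment of the first sum and the second moment of the other. Conditional expectation contracts both norms.

(b) Write $H=\sum_{i,j}M_i\T A_iM_{ij}X_j$. Terms with different index sets $\{i,j\}$ are uncorrelated, and at most two terms share a set. Each term has second moment at most $C\|M_i\|_F^2\|M_{ij}\|_F^2$.
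\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
Fix an upper lift. If $V$ has $(\Lambda,\delta)$-weak links, then $\G(V)\le\tr W_-+o(\kappa)$.
\end{lemma}

\begin{proof}
It suffices to consider signals that gain at least $\sum_{N_-}|d_i|$. For these, Lemma~\ref{lem:stab}(a) with $\Sigma=\var(e)$ gives
\begin{equation}\label{eq:apriori}
\sum_{i\in N_+}\E e_i^2+\sum_{i\in N_-}\E\hat x_i^2\le\Lambda^2\kappa .
\end{equation}
Let $X_i=f(x_i)$ on $N_+$ and $X_i=x_i$ on $N_-$, and put $R=X-\E[X|m]$. Then $\var(R)\preceq I$ and $e_i=(c^i)\T R_i$.

\emph{Step 1: a pointwise inequality.} For each coordinate $\alpha$ of an agent $i\in N_+$, define a row of a matrix $M$ by
\[
M_\alpha=v_\alpha\bm e_\alpha\T-\sqrt{v_\alpha}\,\bm e_\alpha\T W_+^{1/2}.
\]
By \eqref{eq:row} with $\phi(y)=\sqrt{y_+}$, we have $|M_\alpha|\le k_i$. Put $w=MR$, so that $\E[w|m]=0$. Keeping only these coordinates of $W_+^{1/2}R$ gives
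\[
R\T W_+R\ge\sum_\alpha\bigl(v_\alpha R_\alpha^2-2w_\alpha R_\alpha+w_\alpha^2/v_\alpha\bigr).
\]
By \eqref{eq:W}, $e\T Ve=R\T WR+\sum_{N_+}d_ie_i^2-\sum_\alpha v_\alpha R_\alpha^2$, with $\alpha$ ranging over the same coordinates. Hence
\[
e\T Ve\ge-R\T W_-R+\sum_{i\in N_+}\bigl[d_ie_i^2-2w_i\T R_i+w_i\T\diag(\lambda_a)w_i/d_i\bigr].
\]
Let $\Xi(y)=f'(y)f'(y)\T-\E[f'(f')\T]$, a bounded Lipschitz function. Then $\diag(\lambda_a)\succeq f'(\hat x_i)f'(\hat x_i)\T-\Xi(\hat x_i)$. Also, $d_ie_i^2+(w_i\T f'(\hat x_i))^2/d_i\ge2e_iw_i\T f'(\hat x_i)$. Taking expectations yields
\begin{equation}\label{eq:errs}
-\E[e\T Ve]\le\tr W_-+2\sum_{i\in N_+}\E\bigl[w_i\T(R_i-f'(\hat x_i)e_i)\bigr]+\sum_{i\in N_+}\frac{\E[w_i\T\Xi(\hat x_i)w_i]}{d_i}.
\end{equation}
It remains to show that both sums are $o(\kappa)$.

\emph{Step 2: the first sum.} Since $\E[w_i|m]=0$, we may replace $R_i$ by $f(x_i)-f(\hat x_i)$. By Taylor's theorem, term $i$ is then at most $C\,\E[|w_i|\min\{|e_i|,|e_i|^{3/2}\}]$ in absolute value. Lemma~\ref{lem:elem}(a), H\"older's inequality and \eqref{eq:apriori} bound the sum by
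\[
C\sum_{i\in N_+}\bigl(C_\eta k_i\|e_i\|_2^{3/2}+\eta k_i\|e_i\|_2\bigr)\le C(C_\eta\delta^{1/4}+\eta)\kappa .
\]
As $\eta$ is arbitrary, this is $o(\kappa)$.

\emph{Step 3: the second sum.} The vector $M_iX-w_i$ is a function of $m$. So the right-hand factor $w_i$ may be replaced by $M_iX$ without changing the expectation. Next replace $\Xi(\hat x_i)$ by $\Xi(x_i)$. By the same three tools, this changes the sum by at most
\[
C\sum_{i\in N_+}\E\bigl[|w_i|\,|M_iX|\min\{1,|e_i|\}\bigr]\le C\sum_{i\in N_+}\bigl(C_\eta^2k_i^2\|e_i\|_2+\eta k_i^2\bigr)\le C(C_\eta^2\sqrt\delta+\eta)\kappa ,
\]
which is $o(\kappa)$.

What remains is $\E[R\T H]$, where $H=\sum_{i\in N_+}M_i\T\Xi(x_i)M_iX/d_i$. For $j\in N_-$, independence and $\E\,\Xi(x_i)=0$ give $\E[x_jH]=0$. So $R$ may be replaced by $R-P^0X$. This vector has mean zero. Its blocks are $-\hat x_i$ on $N_-$ and $R_i$ on $N_+$, where $\E|R_i|^2\le\E|f(x_i)-f(\hat x_i)|^2\le C\,\E e_i^2$. By \eqref{eq:apriori}, its second moment is at most $C\kappa$. Lemma~\ref{lem:elem}(b) gives $\E|H-\E H|^2\le C\delta\kappa$. Therefore $|\E[R\T H]|\le C\sqrt\delta\,\kappa$.
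\end{proof}

\subsection{Construction of the signal}

Fix a lower lift and any division of the agents into $N_+$ and $N_-$. Let $P^0$ be the projection on the coordinates of $N_-$. Define
\[
(X_i,\sigma^i,z_i)=\begin{cases}(\psi(u_i),\ \sigma(u_i),\ e_i)&\text{if } i\in N_+,\\ (x_i,\ 1,\ -\hat x_i)&\text{if } i\in N_-.\end{cases}
\]

\begin{lemma}\label{lem:impl}
For every $\epsilon>0$ there is $\delta>0$, depending only on $\epsilon$, $\mu$ and the lift, with the following property. Let $P$ be an orthogonal projection of the lifted space such that every row of $\Delta=P-P^0$ has squared norm at most $\delta$. Put $\zeta_i=\sum_{j\ne i}P_{ij}X_j$. Then some signal of the form \eqref{eq:signal} satisfies
\[
\sum_i\E\bigl(z_i-(\sigma^i)\T\zeta_i\bigr)^2\le\epsilon\|\Delta\|_F^2 .
\]
\end{lemma}

\begin{proof}
Put $k=\|\Delta\|_F^2$ and fix a small $\eta>0$. Constants in Steps 1--5 may depend on $\eta$. For random vectors, write $Y\approx\tilde Y$ if $\E|Y-\tilde Y|^2=o(k)$. This relation is preserved by conditional expectations and by matrices of bounded norm.

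\emph{Step 1: the matrix $T$.} The principal-angle decomposition of two projections (Halmos, 1969) gives
\[
P=P^0+\sum_l(\bm n_l\bm n_l\T-\bm b_l\bm b_l\T),\qquad \bm n_l=\bm b_l\cos\varphi_l-\bm a_l\sin\varphi_l,\qquad 0<\varphi_l\le\pi/2 .
\]
The $\bm a_l$ are orthonormal and supported on $N_+$, and the $\bm b_l$ are orthonormal and supported on $N_-$. The only exception is that one of $\bm a_l,\bm b_l$ may be zero when $\varphi_l=\pi/2$.

Replace each such zero vector by a unit vector spread evenly over $\lceil1/\delta\rceil$ new dummy agents, each with one coordinate. A dummy in $N_+$ has an independent uniform rank, and uses in place of $\gamma$ a fixed $\gamma_0\in C_c^\infty(0,1)$ with $\int(\gamma_0')^2=1$. The state of a dummy in $N_-$ is an independent random sign. The display now defines an extension of $P$ with no entries between real and dummy agents. It satisfies
\[
\Delta^2=\sum_l\sin^2\varphi_l\,(\bm a_l\bm a_l\T+\bm b_l\bm b_l\T).
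\]
The rows of $\Delta$ still have squared norm at most $\delta$, and $\|\Delta\|_F^2\le2k$.

Replace each angle by $\bar\varphi_l=\min\{\varphi_l,\pi/2-\eta\}$. Call the resulting projection $\bar P$, and put $\bar\Delta=\bar P-P^0$. At most $2k$ angles change, so $\|\bar P-P\|_F^2\le4\eta^2k$. Also $\bar\Delta^2\preceq\Delta^2$. Define
\[
T=\sum_l\tan\bar\varphi_l\ \bm a_l\bm b_l\T ,
\]
a map from the coordinates of $N_-$ to those of $N_+$. Since $\tan\bar\varphi_l\le\sin\varphi_l/\sin\eta$, we have $\|T\|\le C$ and $\|T\|_F^2\le Ck$, and all rows and columns of $T$ have squared norm at most $C\delta$. The range of $\bar P$ consists of the vectors $(-Ty,y)$.

\emph{Step 2: the signal.} Fix a bounded function $\chi$ such that $\chi(x_1)$ has mean $0$ and variance $1$, and $\|\chi(x_1)-x_1\|_2\le\eta$. For $j\in N_-$ put $w_j=\chi(x_j)$, where $\chi$ is the identity for dummies. Let $\theta=Tw$. Since the $w_j$ are bounded, centered and independent, $\|\theta_i\|_4\le C\|T_i\|_F$.

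Fix a smooth, compactly supported $\tau:\R^p\to\R^p$ that is the identity near $0$ and satisfies $|\tau(\cdot)\T\gamma'(\cdot)|\le1/2$. Do the same for $\gamma_0$. Publish \eqref{eq:signal} for all $i\in N_+$, including the dummies.

Given the states of $N_-$, the $m_i$ are independent with densities $\pi(\cdot|\theta_i)$ on $(0,1)$. The function $\pi$ lies in $[2/3,2]$, and it is smooth with bounded derivatives in both arguments. Its score at $\theta_i=0$ is $-\gamma'=\psi$. Define
\[
\xi_i=\nabla_\theta\log\pi(m_i|\theta_i),\qquad Y_i=\psi(m_i).
\]

\emph{Step 3: an equation for the posterior mean.} Let $j\in N_-$, let $T^j$ be column $j$ of $T$, and let $\phi$ be either $\chi$ or the identity. I claim that
\begin{equation}\label{eq:resample}
\bigl\|\E[\phi(x_j)|m]-\E[\phi\chi]\ \E[(T\T\xi)_j|m]\bigr\|_2\le C|T^j|^2 .
\end{equation}
Let $x_j^*$ be an independent copy of $x_j$, and put
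\[
t=\chi(x_j^*)-\chi(x_j),\qquad \rho_i=\frac{\pi(m_i|\theta_i+tT_{ij})}{\pi(m_i|\theta_i)}-1 .
\]
The product $\prod_i(1+\rho_i)$ is the likelihood ratio for replacing $x_j$ by $x_j^*$. So every bounded function $\Phi$ satisfies
\[
\E[\phi(x_j)\Phi(m)]=\E\Bigl[\phi(x_j^*)\prod_i(1+\rho_i)\,\Phi(m)\Bigr].
\]
Condition on $x_j^*$ and the states of $N_-$. The $\rho_i$ are then independent and centered, with $|\rho_i|\le C|T_{ij}|$. Thus $\prod_i(1+\rho_i)-1-\sum_i\rho_i$ has conditional second moment
\[
\prod_i(1+\var\rho_i)-1-\sum_i\var\rho_i\le C|T^j|^4 .
\]
The variables $\rho_i-tT_{ij}\T\xi_i$ are also conditionally independent and centered, and they are bounded by $C|T_{ij}|^2$. Hence the product equals $1+t(T\T\xi)_j$ plus a remainder whose conditional second moment is at most $C|T^j|^4$. Averaging $\phi(x_j^*)\{1+t(T\T\xi)_j\}$ over $x_j^*$ gives $\E[\phi\chi](T\T\xi)_j$. The remainder contributes at most $C|T^j|^2\|\Phi(m)\|_2$. This proves \eqref{eq:resample}.

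Write $\hat w=\E[w|m]$. Since $\sum_j|T^j|^4\le C\delta k$, it follows that
\begin{equation}\label{eq:mf}
\hat w\approx\E[T\T\xi|m],\qquad (\hat x_j)_j\approx\E[x_1\chi(x_1)]\,(\hat w_j)_j\quad\text{over the real agents in }N_- .
\end{equation}

\emph{Step 4: solving the equation.} Let $r_i$ be either $\xi_i-X_i$ or $Y_i-X_i-\theta_i$, for $i\in N_+$. Given $w$, the $r_i$ are independent and satisfy $|r_i|\le C|\theta_i|$ and $|\E[r_i|w]|\le C|\theta_i|^2$. In the first case the conditional mean is zero. In the second, the bound follows by expanding $\int\psi\,\pi(\cdot|\theta_i)$ at $\theta_i=0$ and using $\int\psi\psi\T=I$. Separating conditional variances and means gives
\[
\E|T\T r|^2\le C\sum_i\bigl(\|T_i\|_F^2\,\E|\theta_i|^2+\E|\theta_i|^4\bigr)\le C\delta k .
\]
With $X_+=(X_i)_{i\in N_+}$, this says that $T\T\xi\approx T\T X_+\approx T\T(Y-Tw)$. The vector $Y$ is observed, so \eqref{eq:mf} gives
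\[
(I+T\T T)\hat w\approx T\T Y\approx T\T X_++T\T Tw .
\]
Equivalently, $w-\hat w\approx y$, where $y=(I+T\T T)^{-1}(w-T\T X_+)$.

Let $\bar X=(X_+,w)$. Projecting on the range of $\bar P$ gives $\bar P\bar X=(-Ty,y)$, so $\bar\Delta\bar X=(-Ty,\,y-w)$. Because $\bar P$ is a projection, $\bar\Delta_{ii}=\pm(\bar\Delta^2)_{ii}$, and hence $\sum_i\|\bar\Delta_{ii}\|_F^2\le C\delta k$. So $\bar\Delta\bar X\approx\bar\zeta$, where $\bar\zeta_i=\sum_{j\ne i}\bar P_{ij}\bar X_j$. We have shown that
\begin{equation}\label{eq:solved}
\bigl(\E[\theta|m]-\theta,\ -\hat w\bigr)\approx\bar\zeta .
\end{equation}

\emph{Step 5: the errors on $N_+$.} For a real agent $i\in N_+$ with $m_i\ne u_i$, the interval between $u_i$ and $m_i$ lies in the support of $\gamma$. Indeed, the map $u\mapsto u+\tau(\theta_i)\T\gamma(u)$ is strictly increasing and fixes every point outside that support. Therefore
\[
Q(m_i)-x_i=\tau(\theta_i)\T\gamma(u_i)\int_0^1Q'\bigl(u_i+v\,\tau(\theta_i)\T\gamma(u_i)\bigr)\,dv .
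\]
The function $Q'$ is square integrable on the support of $\gamma$. Composition with the maps inside the integral is uniformly bounded on $L^2$. By the density of continuous functions, it converges strongly to the identity as $\theta_i\to0$. Hence
\[
\E\bigl[(Q(m_i)-x_i-\theta_i\T\sigma(u_i))^2\,\big|\,w\bigr]\le|\theta_i|^2\,\nu(\theta_i)
\]
for a fixed bounded function $\nu$ that tends to $0$ at the origin. The expectations of the right-hand sides sum to at most $\sum_i\|\theta_i\|_4^2\|\nu(\theta_i)\|_2=o(k)$.

Fix a smooth function $\tilde\sigma$ on $[0,1]$ with $\|\tilde\sigma-\sigma\|_2\le\eta_1$. Since $|m_i-u_i|\le C|\theta_i|$, we can write
\[
x_i=Q(m_i)-\theta_i\T\tilde\sigma(m_i)+\tilde r_i,\qquad \sum_i\E\tilde r_i^2\le C\eta_1^2k+o(k),
\]
where $C$ does not depend on $\tilde\sigma$. Subtracting conditional expectations gives
\[
e_i=(\E[\theta_i|m]-\theta_i)\T\tilde\sigma(m_i)+\tilde r_i-\E[\tilde r_i|m].
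\]
Now make three replacements. By \eqref{eq:solved}, replacing $\E[\theta_i|m]-\theta_i$ by $\bar\zeta_i$ costs $o(k)$ in total mean square. Replacing $\tilde\sigma(m_i)$ by $\tilde\sigma(u_i)$ costs a constant times $\sum_i\|\bar\zeta_i\|_4^2\|\theta_i\|_4^2$, which is $o(k)$ because $\bar X$ has bounded independent blocks. Replacing $\tilde\sigma(u_i)$ by $\sigma(u_i)$ costs $C\eta_1^2k$, because $\bar\zeta_i$ is independent of $u_i$. As $\eta_1$ is arbitrary, $(e_i)_i\approx(\sigma(u_i)\T\bar\zeta_i)_i$ over the real agents in $N_+$.

\emph{Step 6: conclusion.} By \eqref{eq:mf} and \eqref{eq:solved}, $(z_j)_j\approx\E[x_1\chi(x_1)](\bar\zeta_j)_j$ over the real agents in $N_-$. The factor lies in $[1-\eta^2/2,1]$. Moreover,
\[
\sum_i\E|\bar\zeta_i-\zeta_i|^2\le2\|\bar P-P\|_F^2+2\eta^2\|\Delta\|_F^2\le12\eta^2k,
\]
and $\bar\zeta_i-\zeta_i$ is independent of $\sigma^i$. The sum in the lemma is therefore at most $C_1\eta^2k+o(k)$, where $C_1$ depends only on the lift. Choose $\eta$ and then $\delta$.
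\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the lifts of Lemma~\ref{lem:two}, with $C_0\Lambda\sqrt\epsilon\le\varepsilon/2$. By Lemmas~\ref{lem:two} and~\ref{lem:upper},
\[
\G(V)\le\Gamma_h(V)+\varepsilon\kappa/2+o(\kappa).
\]

For the lower bound, let $W=W^\lo$, and let $P$ be the projection on its negative eigenspace. Apply \eqref{eq:row} with $\phi=1_{(-\infty,0)}$. Each row of $P-P^0$ belonging to agent $i$ then has norm at most $Ck_i$, so $\|P-P^0\|_F^2\le C\kappa$. Lemma~\ref{lem:impl} provides a signal with $\E|z-\tilde z|^2=o(\kappa)$, where $\tilde z_i=(\sigma^i)\T\zeta_i$.

Since $\E[e|m]=0$ and $K$ has zero diagonal, $\E[e\T Ke]=\E[e\T Kx]=\E[z\T Kx]$. The gain of the signal is thus
\begin{equation}\label{eq:gain}
\sum_{i\in N_-}|d_i|-\sum_i|d_i|\,\E z_i^2-\E[z\T Kx].
\end{equation}
We have $\E|\tilde z|^2\le C\kappa$ and $\E|Kx|^2=\kappa$. Replacing $z$ by $\tilde z$ therefore changes \eqref{eq:gain} by $o(\kappa)$.

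Let $\ell_\alpha=|P_{\alpha\alpha}-P^0_{\alpha\alpha}|$. This is the squared norm of row $\alpha$ of $P-P^0$, so $\E\zeta_\alpha^2\le\ell_\alpha$. Since $\zeta_i$ is independent of $\sigma^i$, the definition of a lower lift gives
\[
\sum_i|d_i|\,\E\tilde z_i^2=\sum_\alpha|v_\alpha|\,\E\zeta_\alpha^2\le\sum_\alpha|v_\alpha|\ell_\alpha,\qquad
\E[\tilde z_ix_j]=(c^i)\T P_{ij}c^j\quad(i\ne j).
\]
Comparing \eqref{eq:gain} with \eqref{eq:split}, the gain is at least $-\tr(WP)-o(\kappa)=\tr W_--o(\kappa)$. By Lemma~\ref{lem:two}, this is at least $\Gamma_h(V)-\varepsilon\kappa/2-o(\kappa)$. Taking $\delta$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:org}]
Put $U=I-2\beta(\widetilde L-L)$, let $U_0$ be its diagonal part, and let $B_0=\diag((1+\beta L_{ii})^{-1})$. Then $\|B\|\le1$ and $\|U\|\le1+4\Lambda$. The rows of $B-B_0=\beta B_0GB$ and of $U-U_0=2\beta(\widetilde G-G)$ have norm at most $C\sqrt\beta$, because $\sum_jg_{ij}^2\le L_{ii}\le\Lambda/\beta$ and likewise for $\widetilde G$. Since $B_0$ and $U_0$ are diagonal, the same bound holds for the rows of
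\[
V-B_0U_0B_0=(B-B_0)UB+B_0(U-U_0)B+B_0U_0(B-B_0).
\]
The matrix $B_0U_0B_0$ is diagonal, and its entries lie between $\Lambda^{-1}(1+\Lambda)^{-2}$ and $1+2\Lambda$ in absolute value. For small $\beta$, therefore, $V$ has $(C,C\beta)$-weak links and $\kappa\le C\beta n$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opaque}]
Apply Lemma~\ref{lem:impl} with all agents in $N_-$ and $P=I-\Pi$. Then $\Delta=-\Pi$ and $\|\Delta\|_F^2=r$. Since $\sum_i\Pi_{ii}^2\le\delta r$, the resulting signal has $\E|\hat x-\Pi x|^2=o(r)$. Its gain is
\[
\E[\hat x\T V\hat x]-\tr V\ge\tr V_+-\tr V-\|V\|\,o(r)=\tr V_--\|V\|\,o(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
If $h(d/t)>0$, the eigenvalues of $V[t]$ are $\omega_j-d+d/h(d/t)$. Since $h<1$, such an eigenvalue is negative exactly when $\omega_j<0$ and $h(d/t)>d/(d+|\omega_j|)$. Integrating over $t$ gives the formula. The comparison with $|\omega_j|$ follows from Lemma~\ref{lem:h}(i) and the continuity of $h$.

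To obtain \eqref{eq:symsignal}, note that $W^\lo$ splits along the $q_j$ into blocks $d\diag(1/\lambda_a)+(\omega_j-d)cc\T$. Each block has at most one negative eigenvalue $-t$, and it has none if $\omega_j\ge0$. The eigenvector is proportional to $(c_a/(\lambda_a^{-1}+t/d))_a$. These are the coefficients of the minimizer of \eqref{eq:dual} at $s=d/t$ over the span of the $\gamma_a$. In Step 1 of Lemma~\ref{lem:impl}, every angle is $\pi/2$ and every $\bm b_j$ is supported on dummies. So $Z_j=\cot\eta\ \bm b_j\T w$ is a scaled sum of many independent signs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
Let $P$ be the projection on the negative eigenspace of $V$, and put $\theta=Px$. By \eqref{eq:row}, $P_{ii}=|P_i|^2\le Ck_i^2$, and so $\tr V_-\le C\kappa$. The spectral signal reveals $x-\theta$. Hence $e=\theta-\E[\theta|m]$, and the gain is $\E|V_-^{1/2}e|^2$.

Fix a centered $f\in\cS$ with $\E f'=1$, and apply it coordinatewise. The vector $f(x-\theta)$ is observed, so the gain is at most $\E|V_-^{1/2}(\theta+f(x-\theta))|^2$. By Taylor's theorem,
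\[
\theta_i+f(x_i-\theta_i)=f(x_i)-(f'(x_i)-1)\theta_i+r_i,\qquad |r_i|\le C\min\{|\theta_i|,\theta_i^2\}.
\]
Splitting $\theta_i$ as in Lemma~\ref{lem:elem}(a) gives $|r_i|\le C((\theta_i^{(1)})^2+|\theta_i^{(2)}|)$, so $\E|r|^2=o(\kappa)$. The projection of the middle term under $P$ has total variance at most $C\delta\kappa$, by Lemma~\ref{lem:elem}(b). Its squared mean is at most $C\sum_iP_{ii}^2\le C\delta\kappa$. Since $V_-^{1/2}=V_-^{1/2}P$ has bounded norm, the gain is at most $\var f(x_1)\,\tr V_-+o(\kappa)$. Choose $f$ with variance close to $1/J$.

For exponential or uniform states, let $f$ rise smoothly over an interval of length $\eta$ at the bottom of the support and be constant afterwards. A bounded rise achieves $\E f'=1$, and then $\var f(x_1)=O(\eta)$. Hence $J=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
Replace $K$ by $K-K^S$. By Lemma~\ref{lem:stab}(b), applied to the feasible error covariances, $\G$ changes by at most $\|K\|_*\|K^S\|_*$. For a lower lift,
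\[
\sum_{a,b}\frac{c_a^2c_b^2}{|d_i|/\lambda_a+|d_j|/\lambda_b}\le\frac1{\max\{|d_i|,|d_j|\}}\le\frac2{|d_i|+|d_j|}.
\]
Lifting therefore multiplies $\|\cdot\|_*$ by at most $\sqrt2$, and $\tr W^\lo_-$ changes by at most $2\|K\|_*\|K^S\|_*$. Letting $\epsilon\to0$ in Lemma~\ref{lem:two}, with $V$ fixed, gives the same bound for $\Gamma_h$.

After the replacement, the agents in $S$ are isolated. Each contributes $\max\{-d_i,0\}$ to both $\G$ and $\Gamma_h$. Apply Theorem~\ref{thm:main} to the remaining agents.
\end{proof}

\end{document}
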